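\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\conn}{conn}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pz}{\mathscr{P}_0}
\newcommand{\Fin}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}

\title[Cosimplicial models for the Goodwillie tower]{A short proof of Eldred's cosimplicial models for the limit of the Goodwillie tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

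\begin{document}

\begin{abstract}
Eldred identified the limit over $n$ of Goodwillie's iterated constructions $\T_n^{k+1}F(X)$ with the homotopy limit of $F(\sk_k\Delta^\bullet * X)$, by showing that two cosimplicial spaces are homotopy left cofinal among $(k-1)$-connected spaces. We give a short proof of the full theorem. Both cofinality statements come from one extension argument, which uses only that the complexes involved have dimension at most $k$ and that their faces intersect in the expected way. The comparison with the tower is made in the category of nonempty finite sets.
\end{abstract}

\maketitle

\section{Introduction}

Write $[p]=\{0,\dots,p\}$ for the vertex set of the topological simplex $\Delta^p$, and $*$ for the join. As $p$ varies, the spaces $[p]*X$ form a cosimplicial space. For connected $X$, work of Hopkins \cite{Hopkins,HopkinsThesis} and Goerss \cite{Goerss} identifies its homotopy limit with the Bousfield--Kan completion $\mathbb{Z}_\infty X$. Eldred \cite{Eldred} explained this in terms of Goodwillie calculus and extended it to other functors and to higher skeleta. The purpose of this paper is to simplify the proof of her main theorem.

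Two cosimplicial spaces enter the statement. For $k\ge 0$, put
\[
\X_k(p)=\sk_k\Delta^p,\qquad
\Y_k(p)=(\sk_0\Delta^p)^{*(k+1)}=[p]*\dots*[p].
\]
Sending each of the $k+1$ copies of a vertex $v\in[p]$ to $v$, and extending linearly, defines a cosimplicial \emph{fold map} $\varphi\colon\Y_k\to\X_k$.

Let $F$ be a functor from spaces to spaces. With $\Pz([n])$ the poset of nonempty subsets of $[n]$, Goodwillie \cite{GC3} defines
\[
\T_nF(X)=\holim_{U\in\Pz([n])}F(U*X).
\]
Iterating gives an array $\T_n^{k+1}F$, with maps $t_n$ that raise $k$ and maps $\tau$ that lower $n$. For a homotopy functor $F$, the homotopy colimit along $t_n$ is the Taylor approximation $\PP_nF$. We are concerned with the homotopy limit along $\tau$. The first step is the limiting case of \cite[Theorem 1.1]{Eldred}.

\begin{thm}\label{thm:tower}
For every $k\ge0$, every $F$ and every space $X$, there is a natural zigzag of weak equivalences
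\[
\holim_n\T_n^{k+1}F(X)\sim\holim_\Delta F(\Y_k*X).
\]
\end{thm}

The main theorem is \cite[Theorem 1.2]{Eldred}, with the equivalence in (b) made explicit.

\begin{thm}\label{thm:main}
Let $k\ge0$.
\begin{enumerate}
\item[(a)] Both $\X_k$ and $\Y_k$ are homotopy left cofinal as functors from $\Delta$ to the category of $(k-1)$-connected spaces of CW type.
\item[(b)] For every $F$ and every space $X$, the fold map induces a weak equivalence
\[
\holim_\Delta F\big((\sk_0\Delta^\bullet)^{*(k+1)}*X\big)\longrightarrow\holim_\Delta F(\sk_k\Delta^\bullet*X).
\]
\item[(c)] For every $F$ and every space $X$, there is a zigzag of weak equivalences
\[
\holim_\Delta F(\sk_k\Delta^\bullet*X)\sim
\holim\big(\cdots\xrightarrow{\ \tau\ }\T_2^{k+1}F(X)\xrightarrow{\ \tau\ }\T_1^{k+1}F(X)\big).
\]
\end{enumerate}
The maps in {\rm(b)} and {\rm(c)} are natural in $F$, in $X$ and in $k$.
\end{thm}

Neither theorem requires $F$ to preserve weak equivalences or filtered colimits. We recall how Theorem \ref{thm:main} produces Eldred's model for the limit $\PP_\infty F$ of the Taylor tower. Here $\conn(X)$ is the connectivity of $X$, with $\conn(\emptyset)=-2$.

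\begin{cor}[Eldred]
Let $F$ be a homotopy functor such that $F\to\PP_\infty F$ is a weak equivalence on $\rho$-connected spaces, for example a $\rho$-analytic functor. If $k\ge\max(\rho-\conn(X)-1,0)$, then
\[
\PP_\infty F(X)\sim\holim_\Delta F(\sk_k\Delta^\bullet*X).
\]
\end{cor}

\begin{proof}
For $n\ge j$ the functor $\PP_jF$ is $n$-excisive \cite{GC3}, so $\PP_jF\to\T_n^{k+1}\PP_jF$ is a weak equivalence. Part (c) then gives $\PP_jF(X)\sim\holim_\Delta\PP_jF(\X_k*X)$, naturally in $j$. Take the homotopy limit over $j$. Each $\X_k(p)*X$ is $(k+1+\conn(X))$-connected, so on these spaces $\PP_\infty F$ may be replaced by $F$.
\end{proof}

\noindent\textit{Note on the comparison with Eldred's proof.}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Eldred}; the later paper \cite{BEJM} develops related models for algebras under a fixed object. In \cite{Eldred}, the functor $\X_k$ is treated by computing the homotopy groups of a coskeleton. The functor $\Y_k$ is treated separately, by an induction on $k$ that uses a contracting homotopy, a pushout decomposition of the join, Quillen's axiom SM7, and two theorems of Bousfield and Friedlander on bisimplicial sets. Lemma \ref{lem:fill} below replaces both arguments. The tower is reached in \cite{Eldred} through a truncated multicosimplicial Eilenberg--Zilber theorem, which gives a formula for each individual $\T_n^{k+1}F$. The main theorem does not need that formula, and we neither use nor reprove it.

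\medskip
\noindent\textit{Note on the origin of the ingredients.}
The statements above are Eldred's, as is the idea of deducing (b) from (a). Proving contractibility by filling boundaries of simplices is standard in the theory of hypercoverings and of cosimplicial resolutions (compare \cite[Chapter 16]{Hirschhorn}). Lemma \ref{lem:finite} is a variant, for unordered sets, of two known facts. One is the cofinality of punctured cubes in truncations of $\Delta$, found in Hopkins \cite{HopkinsThesis} and Sinha \cite{Sinha}; Dundas and Rognes \cite[\S\S2.1, 3.2]{DR} give the infinite version and its relation to the tower. The other is the cosimplicial Eilenberg--Zilber theorem (see Shipley \cite[Proposition 8.1]{Shipley}). We prove the variant directly. Our contribution is to observe that these elementary devices suffice for the whole theorem.

\subsection{Organization}
Section \ref{sec:bkgd} collects general facts about homotopy limits and describes the maps $\tau$ and $t_n$. Sections \ref{sec:tower} and \ref{sec:main} prove Theorems \ref{thm:tower} and \ref{thm:main}, respectively.

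\section{Background}\label{sec:bkgd}

Spaces are compactly generated and unbased, and $(-1)$-connected means nonempty. We write $\Top(A,Z)$ for the set of continuous maps and $\Map(A,Z)$ for the mapping space. The standard simplicial set is $\Delta[n]$, and $|\C|$ is the realization of the nerve of a category $\C$.

\subsection{Homotopy left cofinality}
We use the model of Bousfield and Kan \cite[Chapter XI]{BK}. For a diagram of spaces $H$ on a small category $\D$, the space $\holim_\D H$ consists of the families of maps
\[
x_d\colon|\D/d|\to H(d),\qquad d\in\D,
\]
that are natural in $d$. A functor $G\colon\C\to\D$ induces a restriction map $G^*\colon\holim_\D H\to\holim_\C HG$.

\begin{defn}
The functor $G$ is \emph{homotopy left cofinal} if, for each $d\in\D$, the category $G/d$ of pairs $(c,\,Gc\to d)$ has contractible nerve.
\end{defn}

When $\C=\Delta$, the category $G/d$ is the category of simplices of the simplicial set $p\mapsto\Mor_\D(G(p),d)$, and its nerve is weakly equivalent to that simplicial set \cite[Theorem 18.9.3]{Hirschhorn}. The condition then says that these simplicial sets are contractible, which is the definition used in \cite{Eldred}.

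We quote two standard facts. The first is that the limit of a tower of fibrations maps to its homotopy limit by a weak equivalence \cite[XI.4.1]{BK}. The second is the cofinality theorem.

\begin{thm}[{\cite[XI.9.2]{BK}, \cite[Theorem 19.6.7]{Hirschhorn}}]\label{thm:BK}
If $G\colon\C\to\D$ is a homotopy left cofinal functor between small categories, then $G^*$ is a weak equivalence for every diagram of spaces $H$ on $\D$.
\end{thm}

The following familiar observation serves only to show that the equivalence in Theorem \ref{thm:main}(b) is induced by the fold map.

\begin{lem}\label{lem:htpy}
Let $\varphi\colon G\to G'$ be a natural transformation of functors $\C\to\D$. The two maps $\varphi_*\circ G^*$ and $G'^*$ from $\holim_\D H$ to $\holim_\C HG'$ are homotopic.
\end{lem}

\begin{proof}
At an object $c$, the two maps precompose $x_{G'c}$ with the realizations of two functors $\C/c\to\D/G'c$. These send $u\colon a\to c$ to $\varphi_c\circ Gu$ and to $G'u$, respectively. Since $\varphi_c\circ Gu=G'u\circ\varphi_a$, the maps $\varphi_a$ form a natural transformation from the first functor to the second. It is compatible with all morphisms $c\to c'$, so its realization gives the homotopy.
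\end{proof}

\subsection{The iterated approximations}
The join is associative, and an iterated homotopy limit is a homotopy limit over the product category. Thus, as in \cite[\S1]{GC3},
\begin{equation}\label{eq:T}
\T_n^{k+1}F(X)=\holim_{(U_0,\dots,U_k)\in\Pz([n])^{k+1}}F(U_0*\dots*U_k*X).
\end{equation}
The map $\tau$ is restriction to $\Pz([n-1])^{k+1}$. The map $t_n\colon\T_n^{k+1}F(X)\to\T_n^{k+2}F(X)$ is induced by the projection that forgets $U_{k+1}$, together with the inclusions
\begin{equation}\label{eq:incl}
U_0*\dots*U_k\subset U_0*\dots*U_k*U_{k+1}.
\end{equation}

\section{Proof of Theorem \ref{thm:tower}}\label{sec:tower}

Let $\Fin$ be the category whose objects are the nonempty finite subsets of $\N=\{0,1,\dots\}$ and whose morphisms are all functions. It contains both $\Delta$ and the poset $\Pz=\bigcup_n\Pz([n])$.

\begin{lem}\label{lem:finite}
The inclusion $\Pz^{k+1}\to\Fin^{k+1}$ and the diagonal $\Delta\to\Fin^{k+1}$ are homotopy left cofinal.
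\end{lem}

\begin{proof}
The comma categories of a product of functors are products, so for the inclusion we may assume $k=0$. The comma category over $S\in\Fin$ is the poset of functions $U\to S$ with $U\in\Pz$, ordered by extension. The graphs of these functions are the simplices of a nonempty simplicial complex on $\N\times S$, and the nerve of the poset is its barycentric subdivision. Any finite subcomplex lies in a cone, with apex $(N,s)$ for $N$ large and any $s\in S$. Hence the complex is contractible.

For the diagonal, the simplicial set associated with $(S_0,\dots,S_k)$ is $p\mapsto E^{p+1}$, where $E=S_0\times\dots\times S_k$. This is the nerve of the category with object set $E$ and exactly one morphism from each object to each object. That category has a terminal object, so its nerve is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Define $J_k(U_0,\dots,U_k)=F(U_0*\dots*U_k*X)$, a diagram on $\Fin^{k+1}$. By Lemma \ref{lem:finite} and Theorem \ref{thm:BK}, the restrictions
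\begin{equation}\label{eq:zigzag}
\holim_\Delta F(\Y_k*X)\longleftarrow\holim_{\Fin^{k+1}}J_k\longrightarrow\holim_{\Pz^{k+1}}J_k
\end{equation}
are weak equivalences.

The subposets $\Pz([n])^{k+1}$ are downward closed and exhaust $\Pz^{k+1}$. A natural family on $\Pz^{k+1}$ is therefore the same as a compatible sequence of natural families on these subposets. By \eqref{eq:T}, this says that
\[
\holim_{\Pz^{k+1}}J_k=\lim_n\T_n^{k+1}F(X).
\]
It remains to see that each $\tau$ is a fibration. Adjoin the missing elements $U=(U_0,\dots,U_k)$ to $\Pz([n-1])^{k+1}$ one at a time, in order of nondecreasing total cardinality. At each step the restriction map is a base change of the fibration
\[
\Map(D,J_k(U))\to\Map(\partial D,J_k(U)),
\]
where $D=|\Pz^{k+1}/U|$ and $\partial D$ is the subcomplex spanned by the elements strictly below $U$. So $\tau$ is a finite composite of fibrations, and the map from the limit of the tower to its homotopy limit is a weak equivalence.
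\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $A$ denote either $\X_k$ or $\Y_k$. Each $A(n)$ is a finite simplicial complex whose vertices are labelled by elements of $[n]$. For $\X_k$ the vertex set is $[n]$, and a simplex is a nonempty set of at most $k+1$ vertices. For $\Y_k$ the vertex set consists of $k+1$ copies of $[n]$, and a simplex is a nonempty set with at most one vertex from each copy. In both cases $\dim A(n)\le k$.

For $S\subseteq[n]$, let $A_S\subseteq A(n)$ be the subcomplex of simplices all of whose labels lie in $S$. The monotone injection $[m]\to[n]$ with image $S$ identifies $A(m)$ with $A_S$, and
\begin{equation}\label{eq:meet}
A_S\cap A_T=A_{S\cap T},\qquad A_\emptyset=\emptyset.
\end{equation}

\subsection{Contractibility of $p\mapsto\Top(A(p),Z)$}

\begin{lem}\label{lem:fill}
Let $Z$ be $(k-1)$-connected, and let $W$ be the simplicial set with $W_p=\Top(A(p),Z)$. For each $n\ge0$, every map $\partial\Delta[n]\to W$ extends over $\Delta[n]$. Consequently $W$ is contractible.
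\end{lem}

\begin{proof}
The nondegenerate simplices of $\partial\Delta[n]$ are the nonempty proper subsets $S\subset[n]$. A map $\partial\Delta[n]\to W$ is determined by its values on them. These values are continuous maps $f_S\colon A_S\to Z$, with $f_S|_{A_T}=f_T$ whenever $T\subseteq S$. By \eqref{eq:meet}, they paste to a continuous map on the subcomplex
\[
B=\bigcup_{S\subsetneq[n]}A_S\subseteq A(n).
\]
The complex $A(n)$ is obtained from $B$ by attaching cells of dimension at most $k$. Since $Z$ is $(k-1)$-connected, the map extends over these cells one at a time, giving $f\colon A(n)\to Z$. This is an $n$-simplex of $W$ with the prescribed boundary.

The case $n=0$ provides a vertex $w$ of $W$. Define a map $W\times\partial\Delta[1]\to W$ as the identity on one end and the constant map at $w$ on the other. Filling boundaries in order of dimension extends it to a contraction $W\times\Delta[1]\to W$.
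\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The finite complexes $\X_k(p)$ and $\Y_k(p)$ are $(k-1)$-connected: the first is the $k$-skeleton of a contractible complex, and the second is a join of $k+1$ nonempty spaces \cite[Lemma 2.3]{Milnor}. So both functors land in the stated category, and Lemma \ref{lem:fill} says that both are homotopy left cofinal.

(b) Let $\D$ be the full subcategory of spaces on the objects $\X_k(p)$ and $\Y_k(p)$, $p\ge0$. It is small, and by Lemma \ref{lem:fill} both functors are homotopy left cofinal as functors to $\D$. Theorem \ref{thm:BK}, applied to $H=F(-*X)$, shows that
\[
\holim_\Delta F(\Y_k*X)\xleftarrow{\ \Y_k^*\ }\holim_\D H\xrightarrow{\ \X_k^*\ }\holim_\Delta F(\X_k*X)
\]
are weak equivalences. By Lemma \ref{lem:htpy}, $\varphi_*\circ\Y_k^*$ is homotopic to $\X_k^*$. Hence $\varphi_*$ is a weak equivalence.

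(c) Combining (b) with the proof of Theorem \ref{thm:tower}, we obtain weak equivalences
\[
\holim_\Delta F(\X_k*X)\xleftarrow{\ \varphi_*\ }\holim_\Delta F(\Y_k*X)\leftarrow\holim_{\Fin^{k+1}}J_k\rightarrow\holim_n\T_n^{k+1}F(X).
\]

These maps are natural in $F$ and $X$ by construction. To vary $k$, use the projection $\Fin^{k+2}\to\Fin^{k+1}$ and the inclusions \eqref{eq:incl} to define a map
\[
\holim_{\Fin^{k+1}}J_k\to\holim_{\Fin^{k+2}}J_{k+1}.
\]
On the cubical subposets it restricts to $t_n$. On the diagonals it restricts to the map induced by $\Y_k\subset\Y_{k+1}$, and the fold maps carry this inclusion to $\X_k\subset\X_{k+1}$. The zigzags for $k$ and $k+1$ therefore form a strictly commuting ladder.
\end{proof}

\begin{rem}
The target of $F$ enters only through general properties of homotopy limits. Replacing mapping spaces by cotensors, the same proofs apply to a functor with fibrant values in any simplicial model category, and in particular to functors from spaces to spectra.
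\end{rem}

\end{document}
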